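\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\lb}{{\bar\lambda}}
\newcommand{\tb}{{\bar\theta}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ber}{\mathop{\rm Ber}}

\title{Canonical picture changing in the pure spinor formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Half-BPS vertex operators of the pure spinor superstring are usually obtained from a simple expression in picture $-8$. We define pictures on the whole pure spinor cone and construct a picture raising map which needs no group action, produces no poles, and is gauge invariant in curved backgrounds. Picture changing with $n$ delta-functions is always invertible if their arguments cut out a subset of codimension $n$, and this condition is necessary. The eight ghosts used for half-BPS states cut out codimension seven. We show that the picture $-8$ vertex is BRST exact, both in flat space and in $AdS_5\times S^5$, so its class does not determine the physical state. In both backgrounds we find explicit vertex operators in picture $-7$ which do.
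}

\begin{document}
\maketitle

\section{Introduction}

Pure spinor vertex operators in $AdS_5\times S^5$ are complicated functions of the fermionic coordinates. Berkovits \cite{B19} found that for half-BPS states they collapse to a single term $V_{-8}$, if delta-functions of eight ghosts $\lambda_+^a$ are allowed. The usual vertex $V_0$ is then to be recovered by eight picture raising operators. Martins \cite{M19} did this in flat space. Mikhailov and Zavaleta \cite{MZ} interpreted his computation as averaging over an action of the cone superalgebra $C{\bf R}^{0|8}$, extending the approach of Belopolsky \cite{Bel}. Fleury and Martins \cite{FM} carried out the raising in $AdS$ with the help of numerical methods. Their vertices have since been made covariant \cite{FMZ} and used to compute amplitudes \cite{AFHMZ}.

These works determine $V_0$, but they do not define picture raising on BRST classes. Three questions were posed in \cite{MZ}. Is there a canonical map $V_{-8}\to V_0$? Is there a gauge invariant construction in $AdS$? When are products of delta-functions well defined on the cone? The difficulty is that the $\lambda^a_+$ are known to be independent only on the chart $(\lb_L\lb_R)\neq0$, where the BRST cohomology vanishes.

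We will work on the whole cone and answer all three questions.
\begin{enumerate}
\item There is a canonical picture raising map $\Gamma$, defined on the picture nearest to zero which is not empty. It involves no choice of group action or gauge, commutes with all infinitesimal symmetries, and gives operators polynomial in the ghosts (Theorem \ref{general}).
\item Picture changing with $n$ delta-functions is invertible in every background if their arguments vanish in codimension $n$. Otherwise it fails already in flat space (Theorem \ref{criterion}).
\item For $\lambda_+^a$ the codimension is seven, and $V_{-8}$ is BRST exact with a polynomial gauge parameter. In flat space, different actions of $C{\bf R}^{0|8}$ turn it into any prescribed multiple of the physical state (Theorems \ref{flat} and \ref{actions}).
\item There is an explicit vertex $V_{-7}$ with $\Gamma[V_{-7}]=[V_0]$. In flat space $\Gamma$ is onto the entire BRST cohomology at the given null momentum. In $AdS$ it gives the half-BPS vertex of every weight (Theorems \ref{flat} and \ref{ads}).
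\end{enumerate}
Thus the picture should be counted by the codimension of the support, which can be smaller than the number of delta-functions. The zero picture results of \cite{M19,MZ,FM,FMZ,AFHMZ} are not affected. We will see that keeping 24 supersymmetries manifest selects the right class.

Our tool is local cohomology, and the homological algebra in Section \ref{sec:general} is standard. Movshev \cite{Mov} used local cohomology to describe delta-functions in the pure spinor $\beta\gamma$-system. Bedoya and Gomez \cite{BG} used \v Cech cochains as picture lowering operators. For unconstrained ghosts the equivalence of pictures is discussed in \cite{Bel,Cre}. Throughout we consider only worldsheet zero modes.

\emph{Plan of this paper.}
Section \ref{sec:general} constructs $\Gamma$, and Section \ref{sec:cone} specializes it to the pure spinor cone. Sections \ref{sec:flat} and \ref{sec:ads} treat flat space and $AdS_5\times S^5$. Section \ref{sec:open} lists what remains open. The necessity of the codimension condition is proved in Appendix \ref{app}.

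\section{Algebraic interpretation of picture changing}\label{sec:general}

\subsection{Pictures as local cohomology}

Let $\cO$ be the supercommutative algebra of picture zero operators, with the BRST differential $Q$. Choose odd elements $\theta^1,\ldots,\theta^n$ of ghost number zero and put $\nu^a=Q\theta^a$. Introduce odd symbols $e_a$ of ghost number one, with $Qe_a=0$. The \v Cech complex is
\begin{equation}
\cC=\bigoplus_{S\subset\{1,\ldots,n\}}\Big(\prod_{a\in S}e_a\Big)\,\cO\big[(\nu^a)^{-1},\,a\in S\big],
\qquad \partial v=(e_1+\cdots+e_n)\,v .
\end{equation}
The differentials $Q$ and $\partial$ anticommute. Let $\cC^j$ be the part with $|S|=j$. We define \emph{picture $-j$} as
\begin{equation}
\cP^j=H^j(\cC,\partial).
\end{equation}
This is the local cohomology of $\cO$ with support at $\nu^a=0$. The operator $Q$ acts on it, and $H(\cP^j)$ will denote its $Q$-cohomology.

The delta-function is the odd element
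\begin{equation}
\delta^a=\delta(\nu^a)=\frac{e_a}{\nu^a},
\end{equation}
which has ghost number zero in our counting. Its $m$-th derivative is $(-1)^mm!\,e_a/(\nu^a)^{m+1}$. The top picture $\cP^n$ consists of finite sums $f\,\delta^{(m_1)}(\nu^1)\cdots\delta^{(m_n)}(\nu^n)$ with $f\in\cO$. They are subject to the rules $\nu\delta(\nu)=0$, $\nu\delta^{(m)}(\nu)=-m\delta^{(m-1)}(\nu)$, and to the relations in $\cO$. So $\cP^n$ is the usual space of pseudo-differential forms, with the pure spinor constraints imposed.

\subsection{Picture raising and lowering operators}

Consider the even elements
\begin{equation}
U=\prod_{a=1}^n(1+\delta^a\theta^a),\qquad P=\prod_{a=1}^n\delta^a\theta^a .
\end{equation}
The second is the usual picture lowering operator. Since $Q(\delta^a\theta^a)=-e_a$ and $e_a\delta^a=0$, we have
\begin{equation}\label{U}
(Q+\partial)(Uv)=U\,Qv,\qquad v\in\cC .
\end{equation}
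The component of this identity in $\cC^n$ shows that multiplication by $P$ is a map of complexes $\cO\to\cP^n$.

\begin{theorem}\label{general}
Suppose that $\cP^j=0$ for $j<r$. There is a map
\[
\Gamma:\ H(\cP^r)\longrightarrow H(\cO)
\]
which preserves ghost number and has the following properties.
\begin{enumerate}
\item[(a)] The spaces $\cP^j$, and the maps $\Gamma$ and $P$ on cohomology, depend on the $\theta^a$ only through the radical of the ideal $(\nu^1,\ldots,\nu^n)$. Both maps commute with every derivation of $\cO$ which supercommutes with $Q$, and with multiplication by closed elements.
\item[(b)] If $r=n$, then $\Gamma$ and $P$ are inverse isomorphisms.
\item[(c)] If $r=n-1$, there is an exact sequence, where $g$ is the ghost number:
\begin{equation}\label{les}
\cdots\to H^g(\cP^{n-1})\stackrel{\Gamma}{\longrightarrow}H^g(\cO)\stackrel{P}{\longrightarrow}H^g(\cP^n)\to H^{g+1}(\cP^{n-1})\to\cdots
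\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi:\cC\to\cO$ set all $e_a$ to zero. By Eq.~(\ref{U}), multiplication by $U$ is an isomorphism $(\cC,Q)\to(\cC,Q+\partial)$. In $(\cC,Q)$ every summand with $S\neq\emptyset$ is acyclic, because $Q(\theta^a/\nu^a)=1$. Therefore $\pi$ identifies $H(\cC,Q+\partial)$ with $H(\cO)$, and the inverse is $V\mapsto UV$.

The \v Cech degree is bounded. Hence a map of double complexes which is an isomorphism on $\partial$-cohomology is an isomorphism on total cohomology. This applies to the projection onto $\cP^r$ of the subcomplex
\[
\cC_{\le r}=\cC^0\oplus\cdots\oplus\cC^{r-1}\oplus\ker(\partial|_{\cC^r}).
\]
We define $\Gamma$ as the composition
\begin{equation}\label{defGamma}
H(\cP^r)\cong H(\cC_{\le r},Q+\partial)\stackrel{\pi}{\longrightarrow}H(\cO).
\end{equation}
Under $H(\cO)\cong H(\cC,Q+\partial)$, the map $P$ is induced by the projection $\cC\to\cP^n$. For $r=n$ we have $\cC_{\le n}=\cC$, which gives (b). For $r=n-1$, the kernel of $\cC\to\cP^n$ contains $\cC_{\le n-1}$ and has the same $\partial$-cohomology. The long exact sequence of this kernel gives (c).

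Both maps have now been expressed through $\pi$ and truncations in \v Cech degree. Derivations and multiplications extend to $\cC$ and respect these operations, which proves the second part of (a).

Two systems with the same radical can both be compared with their union. So it suffices to add one element $\nu^0$, a power of which lies in $(\nu^1,\ldots,\nu^n)$. Setting $e_0=0$ maps the larger complex onto the smaller one and commutes with $Q$, $\partial$ and $\pi$. The kernel is the \v Cech complex of $\nu^1,\ldots,\nu^n$ over $\cO[1/\nu^0]$. It is $\partial$-exact, since there these elements generate the unit ideal.
\end{proof}

To compute $\Gamma$, represent the class by $v_r\in\cC^r$ and solve $\partial v_{j-1}=-Qv_j$ for $j=r,\ldots,1$. The answer is $v_0$. It belongs to $\cO$, so no cancellation of poles has to be checked. For $n=r=1$ this gives $\Gamma(\delta(\nu)f)=Q(f/\nu)$, which is the rule $\xi\,\delta(\nu)=1/\nu$ of \cite{FMS,B19}.

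\subsection{Relation to averaging}\label{sec:avg}

Suppose that $\cO=\cO'\otimes{\bf C}[\theta^a,\nu^a]$, with $\cO'$ preserved by $Q$. Then
\[
i_a=\frac{\partial}{\partial\nu^a},\qquad l_a=[i_a,Q]=\frac{\partial}{\partial\theta^a}
\]
define an action of $C{\bf R}^{0|n}$. The average over this action, in the sense of \cite{MZ}, is the integral over $\theta^a$ and $\nu^a$. It sends $Pf$ to $f|_{\theta=\nu=0}\in\cO'$.

By the Poincar\'e lemma, this projection onto $\cO'$ is the identity on cohomology. Also $\cP^j=0$ for $j<n$ in this case. Therefore averaging equals $P^{-1}=\Gamma$ on cohomology, whichever action of this form is used. For the construction of \cite{MZ} this statement is empty, because their action exists only on a chart where the cohomology is zero.

\section{Delta-functions on the pure spinor cone}\label{sec:cone}

\subsection{A criterion}

Let $R$ be the ring of polynomials in two pure spinors $\lambda_L,\lambda_R$. It is a Gorenstein domain of dimension 22 (see \cite{GKR,Mov}), and in particular it is Cohen--Macaulay. On a patch of a type II supergravity background, with a choice of local frame, $\cO={\cal F}\otimes R$, where $\cal F$ is the algebra of superfields. We assume that in some frame
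\begin{equation}\label{type}
Q\theta^a=\ell^a+\mbox{nilpotent terms},
\end{equation}
where $\ell^1,\ldots,\ell^n$ are independent linear forms in the ghosts with constant coefficients. By Theorem \ref{general}(a), the resulting maps do not depend on the frame.

\begin{theorem}\label{criterion}
Let $r$ be the codimension of the set $\ell^1=\cdots=\ell^n=0$ in the product of the two cones.
\begin{enumerate}
\item[(a)] In every background, $\cP^j=0$ for $j<r$ and $\cP^r\neq0$.
\item[(b)] If $r=n$, then $P$ is an isomorphism on cohomology in every background.
\item[(c)] If $r<n$, then $P$ is not an isomorphism in flat space at zero momentum.
\end{enumerate}
\end{theorem}

\begin{proof}
Inverting $Q\theta^a$ is the same as inverting $\ell^a$. Hence $\cP^j={\cal F}\otimes H^j_I(R)$, where $I=(\ell^1,\ldots,\ell^n)$. The first nonzero $H^j_I(R)$ occurs at the grade of $I$ \cite[Theorem 6.2.7]{BS}. In a Cohen--Macaulay ring the grade equals the codimension \cite[Corollary 2.1.4]{BH}. This proves (a), and (b) follows from Theorem \ref{general}(b). Part (c) is proved in Appendix \ref{app}.
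\end{proof}

Generic linear forms have $r=n$ for every $n\le22$. So all the pictures down to $-22$ exist and are equivalent, provided that the delta-functions are generic.

\subsection{The eight half-BPS ghosts}\label{sec:eight}

We use the $SO(8)$ notation of \cite{MZ}. A pure spinor $(\lambda^a,\lb^{\dot a})$ satisfies
\begin{equation}\label{ps}
(\lambda\lambda)=0,\qquad(\lb\lb)=0,\qquad(\lambda\sigma^i\lb)=0 .
\end{equation}
Put $\lambda_\pm^a=\frac12(\lambda_L^a\pm i\lambda_R^a)$ and $D=(\lb_L\lb_R)$. Then
\begin{equation}\label{rel}
\lambda_+^a\lambda_-^a=0,\qquad D\lambda_-^a=N_{ab}\lambda_+^b,\qquad N_{ab}=-N_{ba},
\end{equation}
where $N=\frac14(\lb_L\sigma^{ij}\lb_R)\sigma_{ij}$. The second relation is derived in \cite{M19,MZ} for $D\neq0$. It holds in $R$ because $R$ is a domain.

\begin{lemma}\label{seven}
The set $\lambda_+^a=0$ has codimension seven.
\end{lemma}

\begin{proof}
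On this set $\lambda_R^a=i\lambda_L^a$. If $\lambda^a_L=0$, then $\lb_L$ and $\lb_R$ are arbitrary null spinors, which gives dimension $7+7=14$. If $\lambda^a_L\neq0$, the last equation in (\ref{ps}) puts $\lb_L$ and $\lb_R$ in the same four-dimensional null subspace. This gives dimension $7+4+4=15=22-7$.
\end{proof}

On the larger piece $D=0$, so it cannot be seen on the chart used in \cite{M19,MZ,FM}. By Theorem \ref{criterion} there are two nonzero spaces, $\cP^7$ and $\cP^8$, and Eq.~(\ref{les}) applies. The canonical raising map starts from $\cP^7$.

\subsection{Passing to picture $-7$}

Suppose that $Q\theta^a=\lambda_+^a+O(\theta)$ for $a=1,\ldots,8$. Here $O(\theta^m)$ denotes the $m$-th power of the ideal generated by these eight $\theta^a$. Suppose also that we have an even function $y$ with $Qy=\mu_a\theta^a$. The component of $U\,Qy$ in $\cC^8$ vanishes, and its component in $\cC^7$ is
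\begin{equation}\label{Pprime}
P'=\Delta\,\theta^1\cdots\theta^8,\qquad
\Delta=\sum_{a=1}^8(-1)^{a-1}\mu_a\prod_{b\neq a}\delta^b ,
\end{equation}
with the factors in increasing order. By Eq.~(\ref{U}), $P'$ is a closed element of $\cP^7$.

\begin{lemma}\label{key}
Let $\omega\in\cO$ be odd, let $V\in\cO$ be closed, and suppose that
\[
Q\omega=e^{\kappa_0y}D+O(\theta^2),\qquad V=e^{\kappa y}D+O(\theta^2)
\]
for some numbers $\kappa_0,\kappa$. Put $\Omega=e^{(\kappa-\kappa_0)y}\omega$. Then $PV=Q(P\Omega)$ in $\cP^8$. Moreover
\[
V_{-7}=(\kappa_0-\kappa)\,P'\,\Omega
\]
is closed in $\cP^7$, and $\Gamma[V_{-7}]=[V]$.
\end{lemma}

\begin{proof}
Consider the closed operator
\[
W=V-Q\Omega=(\kappa_0-\kappa)\,(Qy)\,\Omega+O(\theta^2).
\]
It is $O(\theta)$, so $PW=0$. This is the first claim. It also shows that the $(Q+\partial)$-closed element $UW$ has no component in $\cC^8$, and therefore belongs to $\cC_{\le7}$.

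The component of $U$ in $\cC^7$ contains seven $\theta$'s and kills $O(\theta^2)$. So the component of $UW$ in $\cC^7$ is $V_{-7}$. Finally $\pi(UW)=W$, and Eq.~(\ref{defGamma}) gives $\Gamma[V_{-7}]=[W]=[V]$.
\end{proof}

\section{Type IIB supergravity in flat space}\label{sec:flat}

\subsection{Vertex operators at pictures $(-8)$ and $(-7)$}

We consider plane waves with a nonzero null momentum, in the frame where its only component is $k_+$. Take $\theta^a=\theta_+^a$ and
\begin{equation}
\kappa=ik_+,\qquad y=x^+-2\theta_+^a\theta_-^a,\qquad\omega=(\tb_L\lb_R).
\end{equation}
Then $Qy=4\lambda_-^a\theta_+^a$ and $Q\omega=D$. So $\mu_a=4\lambda_-^a$ and $\kappa_0=0$.

Let $\Psi_0=e^{\kappa y}\theta_+^1\cdots\theta_+^8$ and $M=N/D$. The vertices of \cite{M19,MZ} for the scalar state are
\begin{equation}\label{known}
V_{-8}[\Psi_0]=D\,\delta^1\cdots\delta^8\,\Psi_0,\qquad
V_0[\Psi_0]=D\,e^{\kappa(y+2\theta_+M\theta_+)} .
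\end{equation}
Acting with the supersymmetries $q_{-a}=\partial/\partial\theta_+^a-4\theta_-^a\,\partial/\partial y$ gives a $256$-dimensional space of superfields $\Psi$, and the corresponding $V_{-8}[\Psi]$ and $V_0[\Psi]$.

We use two known facts. First, the $V_0[\Psi]$ are polynomial in the ghosts and represent the $256$ physical states at ghost number two \cite{B19,M19}. Second, at this momentum the left-moving cohomology consists of the 16 states of the Maxwell multiplet at ghost number one and their 16 antifields at ghost number two \cite{B01}.

\begin{theorem}\label{flat}
For every $\Psi$ we have
\begin{equation}\label{exact}
V_{-8}[\Psi]=Q\big((\tb_L\lb_R)\,\delta^1\cdots\delta^8\,\Psi\big).
\end{equation}
The operator
\begin{equation}
V_{-7}[\Psi]=-4ik_+\sum_{a=1}^8(-1)^{a-1}\lambda_-^a\prod_{b\neq a}\delta(\lambda_+^b)\;(\tb_L\lb_R)\,\Psi
\end{equation}
is closed in $\cP^7$, and $\Gamma$ sends its class to that of $V_0[\Psi]$. At this momentum and in every ghost number, $\Gamma:H(\cP^7)\to H(\cO)$ is onto and $P:H(\cO)\to H(\cP^8)$ is zero.
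\end{theorem}

\begin{proof}
For $\Psi_0$ the two formulas are Lemma \ref{key}. The $q_{-a}$ annihilate $\tb$ and the ghosts and commute with $\Gamma$, so the formulas hold for all $\Psi$. In particular $\Gamma$ is onto at ghost number two.

At fixed momentum the complex is the tensor product of its left and right parts. We claim that multiplication by the closed element $(\lb_L\tb_L)$ maps the left-moving states isomorphically onto their antifields.

In the left-moving complex this element is proportional to $Qx^-$. Suppose that $v$ is closed of ghost number one, and that $(Qx^-)v=Q\Xi$ for a plane wave $\Xi$. Then $x^-v-\Xi$ is closed, so it solves the linearized equations of motion. Its bosonic and fermionic field strengths have the form $(x^-f+f')e^{\kappa x^+}$, where $fe^{\kappa x^+}$ are those of $v$. Since $\kappa\neq0$, the wave equation forces $f=0$, and $v$ is exact. The map is thus injective, and both spaces have dimension 16.

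The same holds for right-movers. So $H(\cO)$ is generated from ghost number two by multiplication by $(\lb_L\tb_L)$ and $(\lb_R\tb_R)$. These commute with $\Gamma$, hence $\Gamma$ is onto. Eq.~(\ref{les}) then gives $P=0$.
\end{proof}

It follows that \emph{no} map commuting with $Q$, from picture $-8$ to polynomial operators, sends $V_{-8}$ to $V_0$. Likewise, any amplitude prescription on $\cP^8$ in which exact operators decouple gives zero for $V_{-8}$ times closed operators.

This conclusion does not depend on the details of our definition of pictures. Eq.~(\ref{exact}) uses only the Leibniz rule and $\lambda_+^a\delta(\lambda_+^a)=0$, and its gauge parameter has no poles.

\subsection{Dependence on the action of $C{\bf R}^{0|8}$}

The averaging of \cite{MZ} avoids this obstruction because it sends some operators to expressions with poles at $D=0$. One could hope to save it by requiring the result to be polynomial. This is not enough.

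\begin{theorem}\label{actions}
Fix $k_+\neq0$. For every $c\in{\bf C}$ there is a $Spin(8)$-covariant action of $C{\bf R}^{0|8}$ on the chart $D\neq0$, compatible with $Q$, for which the average of $V_{-8}[\Psi_0]$ is the polynomial operator
\[
c\,V_0[\Psi_0]+(1-c)\,Q(\omega\,e^{\kappa y}).
\]
\end{theorem}

\begin{proof}
On this chart $\lambda_-=M\lambda_+$, and $\eta=\omega/D$ satisfies $Q\eta=1$. The map
\[
f\mapsto f^\natural=Q(\eta f)=f-\eta\,Qf
\]
is an algebra homomorphism with values in closed functions. The functions
\[
\hat y=y+2\theta_+M\theta_+,\qquad\hat\theta_-=\theta_--M\theta_+
\]
are closed as well. Define $y_c=y+O(\theta_+)$ by
\[
e^{\kappa y_c}=c\,e^{\kappa\hat y}+(1-c)\,e^{\kappa y^\natural}.
\]
The logarithm needed here is a finite series in nilpotents, and $y_c$ is closed.

Let $\cO'$ be the algebra of functions of $y_c$, $(x^-)^\natural$, $(x^i)^\natural$, $\hat\theta_-$, $\tb_{L,R}$ and $\lb_{L,R}$. It is preserved by $Q$. Together with $\theta_+,\lambda_+$ these functions are coordinates on the chart, since they differ from the original ones by a triangular substitution. Section \ref{sec:avg} now provides the action.

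We have $V_{-8}[\Psi_0]=PDe^{\kappa y_c}$, so the average is $De^{\kappa y_c}$. It remains to use $De^{\kappa y^\natural}=DQ(\eta e^{\kappa y})=Q(\omega e^{\kappa y})$.
\end{proof}

For $c=1$, and on functions independent of $x^-,x^i$, this is the action of \cite{MZ}. For $c=0$ the result is pure gauge.

\section{Half-BPS states in $AdS_5\times S^5$}\label{sec:ads}

\subsection{The ghosts}

We use the complexified coset and work on a patch near $g=1$. Operators are functions of $g\in SL(4|4)$ and the ghosts, invariant under scalar matrices and under $H=Sp(4)\times Sp(4)$. The first factor refers to $S^5$.

Let $m^*$ be the adjoint of a $4\times4$ matrix with respect to the symplectic form ${\rm diag}(\epsilon,\epsilon)$. For a $2\times2$ matrix we use the form $\epsilon$, so that $mm^*=\det m$. With an odd parameter $\varepsilon$, the BRST transformation is
\begin{equation}
\varepsilon Qg=g\,\varepsilon\lambda,\qquad
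\lambda=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad
\beta=b_L+b_R,\quad\gamma=i(b_L-b_R)^* .
\end{equation}
The pure spinor constraints say that $bb^*$ and $b^*b$ are scalar, for $b=b_L$ and $b=b_R$. In terms of the $2\times2$ blocks $b_{ij}$ they read
\begin{equation}\label{psads}
\begin{aligned}
&\det b_{12}=\det b_{21},&&\det b_{11}=\det b_{22},\\
&b_{11}b_{21}^*+b_{12}b_{22}^*=0,\qquad&&b_{11}^*b_{12}+b_{21}^*b_{22}=0 .
\end{aligned}
\end{equation}
This is Eq.~(\ref{ps}), with $\lambda^a=(b_{12},b_{21})$ and $\lb^{\dot a}=(b_{11},b_{22})$.

Identify $\lambda_L=b_L$ and $i\lambda_R=b_R\,{\rm diag}(-1,1)$, which preserves the constraints. Then
\[
2\lambda_+=(\beta_{12},-i\gamma_{12}^*),\qquad 2\lambda_-=(-i\gamma_{21}^*,\beta_{21}),
\]
and all of Section \ref{sec:eight} applies. We rescale $D$ and $N$ by a common constant, so that
\begin{equation}\label{Dads}
D=\tr(b_{L11}b_{R11}^*+b_{L22}b_{R22}^*)=\det\beta_{11}+\det\gamma_{22}=\det\gamma_{11}+\det\beta_{22}.
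\end{equation}
The last two forms follow from Eq.~(\ref{psads}). In the same way, the closed $H$-invariant $\Lambda=\tr(b_Lb_R^*)$ equals
\begin{equation}\label{Lambda}
\Lambda=D+\det\beta_{12}+\det\gamma_{12}.
\end{equation}

\subsection{Coordinates and BRST transformations}

Regroup supermatrices into four blocks of size $(2|2)\times(2|2)$. Each block is the sum of a diagonal part (two even $2\times2$ matrices) and an off-diagonal part (two odd ones). The block $\lambda_{ij}$ of $\lambda$ is off-diagonal, with entries $\beta_{ij},\gamma_{ij}$.

The Lie algebra of $H$ is spanned by that of $K=SL(2)^4$ and by the matrices with $(1,2)$ block $z$ and $(2,1)$ block $-z^*$, where $z$ is diagonal. Using the latter we can write, uniquely up to $K$,
\begin{equation}
g=\begin{pmatrix}t_1&0\\ s&t_2\end{pmatrix}\begin{pmatrix}1&\theta\\0&1\end{pmatrix},
\qquad\theta=\begin{pmatrix}0&\theta'\\ \theta''&0\end{pmatrix}.
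\end{equation}
The entries of $\theta$ are our eight odd coordinates. Define $y$ by
\[
e^y=\Ber t_1=(\Ber t_2)^{-1}.
\]
When the fermions vanish, $e^y$ is the ratio $(Y\cdot y_0)/(X\cdot x_0)$ of \cite{B19}.

The lower triangular supermatrices form the stabilizer of the half-BPS state, and they contain 24 supersymmetries. The operators which transform under this group by the character $(\Ber t_1)^\kappa$ are $e^{\kappa y}F(\theta,\lambda)$, with $F$ a $K$-invariant polynomial.

To stay in this gauge, $Q$ must be accompanied by an $H$-rotation with some parameter $z$. Multiplying out $g^{-1}\varepsilon Qg$ gives
\begin{align}
\varepsilon Q\theta&=\varepsilon\lambda_{12}+z+\theta\,\varepsilon\lambda_{22}-\varepsilon\lambda_{11}\theta-\theta(\varepsilon\lambda_{21}-z^*)\theta,\label{Qtheta}\\
t_1^{-1}\varepsilon Qt_1&=\varepsilon\lambda_{11}+\theta(\varepsilon\lambda_{21}-z^*),\label{Qt1}\\
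t_2^{-1}\varepsilon Qt_2&=\varepsilon\lambda_{22}-(\varepsilon\lambda_{21}-z^*)\theta.\label{Qt2}
\end{align}
The diagonal part of Eq.~(\ref{Qtheta}) must vanish. This determines $z$ recursively as a polynomial in $\theta,\lambda$, and $z=O(\theta)$. The ghosts are rotated by $z$. Therefore, on $K$-invariant expressions,
\begin{equation}\label{Qads}
Q\theta=\lambda_{12}+O(\theta^2),\qquad Q\lambda=O(\theta),\qquad
Qy=\tr(\theta''\beta_{21}-\theta'\gamma_{21}).
\end{equation}
The last formula is the supertrace of Eq.~(\ref{Qt1}). In $SO(8)$ notation it says that $\mu_a$ is a constant multiple of $\lambda_-^a$.

Fixing $K$ adds only terms $O(\theta)$ to $Q\theta$, so Eq.~(\ref{type}) holds with $\ell^a=\lambda_+^a$. By Theorem \ref{general}(a), $\Gamma$ does not depend on this gauge fixing, and it commutes with $\mathfrak{psu}(2,2|4)$.

It remains to find $\omega$. For $t=t_1$ or $t_2$, write
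\[
t=\begin{pmatrix}A&\phi\\ \psi&B\end{pmatrix},\qquad u=\phi B^{-1},\qquad v=\psi A^{-1}.
\]
The odd matrices $u,v$ do not change when $t$ is multiplied on the right by a diagonal matrix. So they are gauge invariant, and only the off-diagonal parts of Eqs.~(\ref{Qt1}), (\ref{Qt2}) contribute to their variations. These parts are $\varepsilon\lambda_{ii}+O(\theta^2)$. For $t=t_i$ we get, up to $O(\theta^2)$,
\[
Qu_i=(A-\phi B^{-1}\psi)\,\beta_{ii}\,B^{-1},\qquad
Qv_i=(B-\psi A^{-1}\phi)\,\gamma_{ii}\,A^{-1}.
\]
To the same accuracy,
\[
\det Qu_i=(\Ber t_i)\det\beta_{ii},\qquad\det Qv_i=(\Ber t_i)^{-1}\det\gamma_{ii}.
\]
Since $\det Qu=\frac12Q\tr\big(u(Qu)^*\big)$, Eq.~(\ref{Dads}) gives
\begin{equation}\label{omega}
\omega=\tfrac12\tr\big(u_1(Qu_1)^*+v_2(Qv_2)^*\big),\qquad Q\omega=e^yD+O(\theta^2).
\end{equation}
Thus in $AdS$ we have $\kappa_0=1$.

\subsection{Vertex operators at pictures $(-8)$, $(-7)$ and $(0)$}

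The vertex of \cite{B19} for the state of dimension and R-charge $\kappa$ is
\[
V_{-8}=P\Lambda e^{\kappa y}=PDe^{\kappa y}.
\]
Call a closed bosonic operator of ghost number two a \emph{half-BPS vertex of weight $\kappa$} if it has the form $e^{\kappa y}F(\theta,\lambda)$, with $F=D$ modulo $\theta^a$ and $\lambda_+^a$. The operator computed in \cite{FM} is of this form.

\begin{theorem}\label{ads}
For every $\kappa$ a half-BPS vertex $V_0$ of weight $\kappa$ exists, and $PV_0=V_{-8}$. The picture $-8$ vertex is exact:
\begin{equation}
V_{-8}=Q\big(P\,e^{(\kappa-1)y}\,\omega\big).
\end{equation}
With $P'$ and $\omega$ given by Eqs.~(\ref{Pprime}) and (\ref{omega}), the operator
\begin{equation}\label{V7ads}
V_{-7}=(1-\kappa)\,P'\,e^{(\kappa-1)y}\,\omega
\end{equation}
is closed in $\cP^7$, and $\Gamma[V_{-7}]=[V_0]$ for every such $V_0$.
\end{theorem}

\begin{proof}
Existence is the result of \cite{FM}, but we give a short argument which needs no computer. By Eq.~(\ref{Qads}), $Q$ acts on $F$ as $d_0=\lambda_+^a\,\partial/\partial\theta^a$ plus terms which raise the degree in $\theta$. The operator $d_0$ is the Koszul differential of eight elements generating an ideal of grade seven. Its homology therefore vanishes in degrees $\ge2$ \cite[Theorem 1.6.17]{BH}.

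Start with $F=\Lambda$. The error is $\kappa\Lambda\,Qy$, of degree one in $\theta$. It is $d_0$-exact by Eq.~(\ref{Lambda}), because Eq.~(\ref{rel}) gives
\[
D\lambda_-^a\theta^a=-\tfrac12d_0(N_{ab}\theta^a\theta^b),\qquad
\lambda_+^b\,Qy=d_0(\theta^b\,Qy).
\]
Cancel it by adding a term of degree two to $F$. From now on the lowest term of the error has degree at least three. It is $d_0$-closed because $Q^2=0$, so it is $d_0$-exact and can be cancelled too. Each correction can be taken $K$-invariant, since $K$ is reductive. The process ends because there are only eight $\theta$'s.

Now let $V_0=e^{\kappa y}F$ be any half-BPS vertex. As $P$ is annihilated by $\theta^a$ and $\lambda_+^a$, we have $PV_0=V_{-8}$. The polynomial $F$ is even in $\theta$, so
\[
F=D+\lambda_+^aG_a(\lambda)+O(\theta^2),
\]
where $G_a$ can be chosen $K$-covariant. By Eq.~(\ref{Qads}),
\[
V_0-Q(e^{\kappa y}\theta^aG_a)=e^{\kappa y}D+O(\theta^2).
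\]
Lemma \ref{key} with $\kappa_0=1$ gives the remaining claims.
\end{proof}

In particular, all half-BPS vertices of the same weight are cohomologous. This explains why raising $V_{-8}$ gives a definite answer when the 24 supersymmetries are kept manifest. The gauge parameter which trivializes $V_{-8}$ breaks some of them. The same argument works in flat space.

For integer $\kappa\ge2$, the class $[V_0]$ is the supergravity state dual to the chiral primary of dimension $\kappa$ \cite{FM,AFHMZ}. We quote this identification and do not rederive it. Theorem \ref{ads} does not depend on it.

Eq.~(\ref{V7ads}) also shows that $V_0$ is exact on our patch for $\kappa=1$. This agrees with the expectation that the singleton is pure gauge in the bulk.

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item We have not shown that $\Gamma$ is injective on all of $H(\cP^7)$. In flat space, Eq.~(\ref{les}) and Theorem \ref{flat} identify its kernel with $H(\cP^8)$, shifted by one in ghost number. What is this space?
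\item Can the zero mode prescription of \cite{AFHMZ} be applied directly to the vertex (\ref{V7ads})? This could replace a long expansion in $\theta$ by one term.
\item Is there an analogue of Theorem \ref{criterion} which includes the nonzero modes of the ghosts? It would be needed for massive states.
\end{enumerate}

\appendix

\section{Necessity of the codimension condition}\label{app}

We prove Theorem \ref{criterion}(c). The argument is close in spirit to the use of local duality by Hellus and Schenzel \cite{HS}.

Let ${\cal S}$ be the polynomial ring in the 32 components of $\lambda_L,\lambda_R$, and let $\mathfrak m$ be the ideal they generate. At zero momentum, $\cO$ is $R$ tensored with the exterior algebra on all 32 odd coordinates, and $Q$ is the Koszul differential. Let $T$ be the kernel of the projection from the \v Cech complex of $R$, formed with $\ell^1,\ldots,\ell^n$, onto $H^n_I(R)$. Then $H^j(T)=H^j_I(R)$ for $j<n$.

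Assume that $r<n$ and that $P$ is an isomorphism. Then the Koszul complex of $T$ is acyclic, that is, ${\bf C}\otimes^L_{\cal S}T=0$. By induction on length, the same holds with ${\bf C}$ replaced by any graded $\cal S$-module of finite length. So the Koszul complex of $T$ on the $m$-th powers of the 32 variables is acyclic for every $m$. The direct limit of these complexes computes the local cohomology of $T$ at $\mathfrak m$. Hence
\begin{equation}\label{vanish}
H^\bullet_{\mathfrak m}(T)=0 .
\end{equation}

Choose a nonzero finitely generated graded submodule $E\subset H^r_I(R)$. Since $H^r_I(R)$ is the lowest cohomology of $T$, the inclusion defines morphisms
\[
E[-r]\longrightarrow T\stackrel{\pi}{\longrightarrow}R
\]
in the derived category of $R$-modules. Their composition is a class $\varphi\in{\rm Ext}_R^r(E,R)$. It is nonzero, because applying $H^r_I$ to it returns the inclusion of $E$.

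The ring $R$ is Gorenstein of dimension 22. By local duality \cite[Theorem 6.3]{Har}, the Yoneda pairing
\[
{\rm Ext}^r_R(E,R)\times H_{\mathfrak m}^{22-r}(E)\longrightarrow H^{22}_{\mathfrak m}(R)
\]
is nondegenerate for finitely generated graded $E$. So $\varphi$ induces a nonzero map $H_{\mathfrak m}^{22-r}(E)\to H^{22}_{\mathfrak m}(R)$. But this map factors through $H^{22}_{\mathfrak m}(T)$, which vanishes by Eq.~(\ref{vanish}). This contradiction completes the proof.

\end{document}
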